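# A short proof of the gyrokinetic limit for the two-dimensional Vlasov–Poisson system with point charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that a strongly magnetized planar plasma with several repulsive point charges converges to a solution of the Euler equation with a defect measure. We give a short proof that uses only the conservation laws and one exact identity. It needs no uniform estimate of the singular field and no iteration over time scales. It also gives more: the trajectories converge in $C^r$ for the sharp range $r<1/2$, and the hypothesis on the size of the $L^\infty$ norm of the data can be dropped. In a separate complement we show that, under that hypothesis, the defect term vanishes.

## 1. Introduction

### 1.1. Setting

Write $v^\perp=(-v_2,v_1)$ and $\langle\sigma,\phi\rangle=\int\phi\,d\sigma$. Let $k(x)=x/|x|^2$, with $k(0)=0$. For $0<\varepsilon<1$, a plasma density $f_\varepsilon(t,x,v)$ on $\mathbb R^2\times\mathbb R^2$ and $N$ unit charges $(\xi_{\alpha,\varepsilon},\eta_{\alpha,\varepsilon})$ evolve by

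$$
\begin{gathered}
\partial_tf_\varepsilon+\frac v\varepsilon\cdot\nabla_xf_\varepsilon+\Big(\frac{v^\perp}{\varepsilon^2}+\frac{U_\varepsilon}{\varepsilon}\Big)\cdot\nabla_vf_\varepsilon=0,\\
\dot\xi_{\alpha,\varepsilon}=\frac{\eta_{\alpha,\varepsilon}}\varepsilon,\qquad
\dot\eta_{\alpha,\varepsilon}=\frac{\eta_{\alpha,\varepsilon}^\perp}{\varepsilon^2}+\frac{U_\varepsilon(t,\xi_{\alpha,\varepsilon})}{\varepsilon},\\
U_\varepsilon=k*\omega_\varepsilon,\qquad
\omega_\varepsilon=\rho_\varepsilon+\sum_{\alpha=1}^N\delta_{\xi_{\alpha,\varepsilon}},\qquad
\rho_\varepsilon=\int f_\varepsilon\,dv .
\end{gathered}\tag{1}
$$

This is the system of [Wu], where $U_\varepsilon$ is written $E_\varepsilon+F_\varepsilon$.

We consider the same global weak solutions as [Wu, Definition 1.1], which come from the fixed-$\varepsilon$ Cauchy theory of [CM] (see also [Mi2]). Thus $0\le f_\varepsilon\in L^\infty(\mathbb R_+;L^1\cap L^\infty)$, the charges are distinct, and (1) holds in distributions. On bounded time intervals, the support of $f_\varepsilon(t)$ stays bounded and at positive distance from the charges. None of this is assumed uniform in $\varepsilon$.

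The energy is

$$
\mathcal E_\varepsilon=\frac12\iint|v|^2f_\varepsilon\,dx\,dv+\frac12\sum_\alpha|\eta_{\alpha,\varepsilon}|^2-\frac12\iint_{x\ne y}\ln|x-y|\,\omega_\varepsilon(dx)\,\omega_\varepsilon(dy).
$$

Wu's hypotheses on the initial data are

$$
\iint(1+|x|^2)f_\varepsilon^0\,dx\,dv+\sum_\alpha|\xi^0_{\alpha,\varepsilon}|\le K_0,\qquad \mathcal E_\varepsilon(0)\le K_1, \tag{H1}
$$

$$
\varepsilon^2\|f^0_\varepsilon\|_\infty\to0\quad\text{as }\varepsilon\to0. \tag{H2}
$$

For a smooth function $\Phi$ and a finite positive measure $\omega$, put

$$
H_\Phi(x,y)=k(x-y)^\perp\cdot\big(\nabla\Phi(x)-\nabla\Phi(y)\big),\qquad
\mathcal H_\Phi[\omega]=\tfrac12\langle\omega\otimes\omega,H_\Phi\rangle .
$$

The function $H_\Phi$ is bounded by $\|\nabla^2\Phi\|_\infty$, continuous off the diagonal, and zero on it. We say that $\omega$ *solves the Euler equation with defect $\nu$* if, for all $\Phi\in C_c^\infty([0,\infty)\times\mathbb R^2)$ and all $t\ge0$,

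$$
\langle\omega(t),\Phi(t)\rangle-\langle\omega(0),\Phi(0)\rangle
=\int_0^t\Big(\langle\omega,\partial_t\Phi\rangle+\mathcal H_\Phi[\omega]+\int\nabla^2\Phi:d\nu\Big)ds. \tag{2}
$$

### 1.2. Previous results

Without charges, Golse and Saint-Raymond [GS] obtained the limit with a defect. Saint-Raymond [SR] removed the defect, and Miot [Mi1] gave another proof of this. Miot [Mi2] treated one charge, with a defect, under (H1), (H2) and the condition $\sup_\varepsilon\|f^0_\varepsilon\|_1<1$.

Wu [Wu, Theorem 1.2] treated $N>1$ under (H1) and (H2). His theorem states that, along a subsequence:

- $\rho_\varepsilon\to\rho$ weak-$*$ in $L^\infty(\mathbb R_+;\mathcal M_+)$, and $\xi_{\alpha,\varepsilon}\to\xi_\alpha$ in $C^r([0,T])$ for $r<1/4$;
- $\rho\in L^\infty(\mathbb R_+;H^{-1})\cap C^{1/2}([0,T];W^{-2,1})$ and $\xi_\alpha\in C^{1/2}([0,T])$;
- the limit charges stay at distance at least $M(K_0,K_1)>0$ from each other;
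- statement (c) of Theorem 1 below holds.

I know of no other proof for several charges.

### 1.3. What is new

Let $\|\sigma\|_{BL}=\sup\{\langle\sigma,\phi\rangle:\|\phi\|_\infty\le1,\ \operatorname{Lip}\phi\le1\}$. Up to a constant, this dominates the $W^{-2,1}$ norm, which is defined by testing against $W^{2,\infty}$.

**Theorem 1.** *Let $N\ge1$ and assume (H1) only. There are $C,M>0$, depending only on $K_0,K_1$, such that for all $0<\varepsilon<1$, all $s,t\ge0$ and all $\alpha\neq\beta$,*

$$
\begin{gathered}
\|\rho_\varepsilon(t)-\rho_\varepsilon(s)\|_{BL}+\sum_\alpha|\xi_{\alpha,\varepsilon}(t)-\xi_{\alpha,\varepsilon}(s)|\le C|t-s|^{1/2},\\
\|\rho_\varepsilon(t)\|_{H^{-1}}\le C,\qquad |\xi_{\alpha,\varepsilon}(t)-\xi_{\beta,\varepsilon}(t)|\ge M .
\end{gathered}\tag{3}
$$

*Every sequence $\varepsilon\to0$ has a subsequence along which the following hold.*

*(a) $\rho_\varepsilon\to\rho$ in $\|\cdot\|_{BL}$ locally uniformly in time, and weak-$*$ in $L^\infty(\mathbb R_+;\mathcal M_+(\mathbb R^2))$. Also $\xi_{\alpha,\varepsilon}\to\xi_\alpha$ in $C^r([0,T])$ for all $T>0$ and $0\le r<1/2$.*

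*(b) The limits $\rho,\xi_\alpha$ satisfy the bounds (3).*

*(c) There are $\mu_0\in L^\infty(\mathbb R_+;\mathcal M_+(\mathbb R^2\times\mathbb S^1))$ and $\mathbf M^\alpha\in L^\infty(\mathbb R_+;\mathbb R^{2\times2})$ such that $\omega=\rho+\sum_\alpha\delta_{\xi_\alpha}$ satisfies (2) with*

$$
\nu=\int_{\mathbb S^1}\theta^\perp\otimes\theta\;\mu_0(t,x,d\theta)+\sum_\alpha\mathbf M^\alpha(t)\,\delta_{\xi_\alpha(t)} .
$$

Theorem 1 contains every assertion of Wu's theorem. **Its complete proof is Sections 2–4.**

Wu's proof has two main technical parts. The first estimates energy-weighted singular moments along characteristics, in order to control the time increments of the current and of the charge velocities [Wu, §4, §7.2, Lemma 5.1]. The second is an iteration over infinitely many time scales, which identifies the individual charges [Wu, Lemma 5.4]. Two observations remove both.

1. Time increments of the current are never needed. On intervals shorter than $\varepsilon^2$ the continuity equation suffices. On longer intervals the $O(\varepsilon)$ term containing the current is already small enough (Lemma 4).
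2. A fixed punctured disc around each charge carries total mass at most $1/2$, counting both the plasma and the other charges. One tent function and the intermediate value theorem then control that charge (Lemma 5).

The other ingredients are known, and are proved again here. Identity (5) is the moment equation of [GS], in the form used in [Mi2, Wu]. We obtain it for the plasma and the charges in a single computation. The a priori bounds follow [Mi1, Mi2, Wu]. The symmetrization and the treatment of the nonlinear term go back to Delort [De] and Schochet [Sc]. Locating a charge with a cut-off function is Miot's idea [Mi2]. The comparison of $|t-s|$ with $\varepsilon^2$ appears, for the model without plasma, in [Wu, Remark 2.1].

Section 5 contains complements that are not used for Theorem 1. The main one answers the question of extending Saint-Raymond's result to point charges [Wu, Remark 1.3].

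**Theorem 2.** *Under (H1) and (H2), every limit in Theorem 1 satisfies (2) with $\nu=0$.*

## 2. One identity and the a priori bounds

In Sections 2 and 3 we drop the index $\varepsilon$. Constants $C$ depend only on $K_0,K_1$.

The charges obey the same law of motion as the plasma particles. We therefore work with the single measure

$$
g(t)=f(t)\,dx\,dv+\sum_\alpha\delta_{(\xi_\alpha(t),\eta_\alpha(t))},
$$

whose spatial marginal is $\omega(t)$.

For fixed $\varepsilon$ and on bounded time intervals, $g$ has bounded support, $\rho$ is bounded, and $|k|*\omega$ is bounded on the support of $\omega$. The Vlasov equation makes $f$ weak-$*$ continuous in time, so $k*\rho$ is continuous and $\xi_\alpha,\eta_\alpha$ are $C^1$. Thus (1) gives, for every $C^1$ function $\psi(t,x,v)$,

$$
\frac d{dt}\langle g,\psi\rangle=\langle g,D\psi\rangle,\qquad
D=\partial_t+\frac v\varepsilon\cdot\nabla_x+\Big(\frac{v^\perp}{\varepsilon^2}+\frac U\varepsilon\Big)\cdot\nabla_v . \tag{4}
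$$

**The identity.** Let $\Phi(t,x)$ be smooth and take $\psi=\Phi+\varepsilon v^\perp\cdot\nabla\Phi$. The terms of order $1/\varepsilon$ in $D\psi$ cancel, because $(v^\perp)^\perp=-v$. What remains is

$$
D\psi=\partial_t\psi+U^\perp\cdot\nabla\Phi+\nabla^2\Phi:v^\perp\otimes v .
$$

Since $k$ is odd, $\langle\omega,U^\perp\cdot\nabla\Phi\rangle=\mathcal H_\Phi[\omega]$. Hence

$$
\begin{aligned}
\frac d{dt}\langle g,\Phi+\varepsilon v^\perp\cdot\nabla\Phi\rangle
={}&\langle g,\partial_t\Phi+\varepsilon v^\perp\cdot\nabla\partial_t\Phi\rangle\\
&+\mathcal H_\Phi[\omega]+\langle g,\nabla^2\Phi:v^\perp\otimes v\rangle .
\end{aligned}\tag{5}
$$

**Conservation of mass and energy.** Taking $\psi=1$ in (4) shows that the mass is constant. Taking $\psi=|v|^2/2$ shows that the kinetic energy has derivative $\varepsilon^{-1}\langle g,v\cdot U\rangle$.

For the potential energy, put $\ell_\delta(x)=\frac12\ln(|x|^2+\delta^2)$. Applying (4) in each variable gives

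$$
\frac d{dt}\,\frac12\iint\ell_\delta(x-y)\,\omega(dx)\,\omega(dy)=\varepsilon^{-1}\langle g,v\cdot(\nabla\ell_\delta*\omega)\rangle .
$$

The diagonal contributes the constant $N\ell_\delta(0)/2$ and may be deleted. We have $\nabla\ell_\delta\to k$ everywhere and $|\nabla\ell_\delta|\le|k|$. Integrating in time and letting $\delta\to0$, dominated convergence shows that $\mathcal E$ is constant.

**Lemma 3.** *Let $\ln_-r=\max(-\ln r,0)$. At all times,*

$$
\langle g,1+|x|^2+|v|^2\rangle+\iint_{x\ne y}\ln_-|x-y|\,\omega(dx)\,\omega(dy)\le C \tag{6}
$$

*and $\|\rho\|_{H^{-1}}\le C$. Moreover, there is $M=M(K_0,K_1)>0$ such that*

$$
\omega\big(\{x:0<|x-\xi_\alpha|\le M\}\big)\le\tfrac12\qquad\text{for every }\alpha. \tag{7}
$$

*In particular $|\xi_\alpha-\xi_\beta|>M$ for $\alpha\ne\beta$.*

*Proof.* At $t=0$ we have $\langle\omega,1\rangle\le N+K_0$ and $\langle\omega,|x|\rangle\le K_0$. Since $-\ln|x-y|\ge1-|x|-|y|$, we get

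$$2K_1\ge N(N-1)-2K_0(N+K_0).$$

So $N\le C$, and the mass is at most $C$.

Put $I=\langle g,|x|^2\rangle$ and $V=\langle g,|v|^2\rangle$, and let $L$ be the double integral in (6). The positive part of $\ln|x-y|$ is at most $|x|+|y|$. Conservation of energy and Cauchy–Schwarz therefore give

$$V+L\le C(1+\sqrt I).$$

In particular $I(0)+V(0)\le C$.

For $\Phi=|x|^2$ the right side of (5) vanishes, so $I+2\varepsilon\langle g,v^\perp\cdot x\rangle$ is constant. Hence

$$I\le C+2\sqrt{IV}\le C(1+I^{3/4}).$$

This bounds $I$, and then $V+L$, which proves (6).

The Bessel kernel $G$ of $(1-\Delta)^{-1}$ on $\mathbb R^2$ satisfies $0\le G(x)\le C(1+\ln_-|x|)$. So $\|\rho\|_{H^{-1}}^2=\langle\rho,G*\rho\rangle\le C$.

Finally, keep only $y=\xi_\alpha$ in $L$. This gives $|\ln r|\;\omega(\{0<|x-\xi_\alpha|\le r\})\le C$ for $0<r<1$. Take $r=M:=e^{-2C}$. ∎

## 3. Regularity in time

Fix $0\le s<t$ and put $h=t-s$.

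**Lemma 4.** *For every $1$-Lipschitz function $\phi$, we have $|\langle\omega(t)-\omega(s),\phi\rangle|\le C\sqrt h$.*

*Proof.* Let $\Phi$ be a mollification of $\phi$ at scale $\sqrt h$, so that

$$\|\Phi-\phi\|_\infty\le\sqrt h,\qquad\|\nabla\Phi\|_\infty\le1,\qquad\|\nabla^2\Phi\|_\infty\le C/\sqrt h .$$

The mass is bounded, so it suffices to prove the estimate for $\Phi$.

If $\varepsilon\ge\sqrt h$, use (4) with $\psi=\Phi$, together with (6):

$$|\langle\omega(t)-\omega(s),\Phi\rangle|\le\frac1\varepsilon\int_s^t\langle g,|v|\rangle\,d\tau\le\frac{Ch}\varepsilon\le C\sqrt h .$$

If $\varepsilon<\sqrt h$, integrate (5) over $[s,t]$ and use (6):

$$|\langle\omega(t)-\omega(s),\Phi\rangle|\le C\varepsilon+Ch\|\nabla^2\Phi\|_\infty\le C\sqrt h .\qquad∎$$

**Lemma 5.** *For every $\alpha$, we have $|\xi_\alpha(t)-\xi_\alpha(s)|\le C\sqrt h$.*

*Proof.* Put $d=|\xi_\alpha(t)-\xi_\alpha(s)|$. Suppose first that $d\le M/2$, and consider the $1$-Lipschitz tent function

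$$\phi(x)=\max\big(d-|x-\xi_\alpha(s)|,\,0\big).$$

At time $s$ the charge is at the top of the tent, so $\langle\omega(s),\phi\rangle\ge d$. On the other hand, $\phi\le d$, and $\phi$ vanishes outside the punctured disc $\{0<|x-\xi_\alpha(t)|\le M\}$. By (7), $\langle\omega(t),\phi\rangle\le d/2$. Lemma 4 now gives $d/2\le C\sqrt h$.

If $d>M/2$, continuity gives $t'\in(s,t)$ with $|\xi_\alpha(t')-\xi_\alpha(s)|=M/2$. The first case, applied on $[s,t']$, yields $M/2\le C\sqrt h$. Since $d\le C$ by (6), we again have $d\le C\sqrt h$, with a larger constant. ∎

Since $\rho=\omega-\sum_\alpha\delta_{\xi_\alpha}$, the two lemmas give $\|\rho(t)-\rho(s)\|_{BL}\le C\sqrt h$. All the bounds in (3) are now proved.

## 4. Passage to the limit

We restore the index $\varepsilon$. Narrow convergence means convergence against bounded continuous functions. We use three textbook facts about finite positive measures on Euclidean space (see [Bo, Chapter 8]).

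- The norm $\|\cdot\|_{BL}$ metrizes narrow convergence, and the set $\{\sigma\ge0:\langle\sigma,1+|x|^2\rangle\le C\}$ is narrowly compact (Prokhorov).
- Products of narrowly convergent sequences converge narrowly.
- If $\sigma_n\to\sigma$ narrowly and $H$ is bounded, Borel and continuous $\sigma$-almost everywhere, then $\langle\sigma_n,H\rangle\to\langle\sigma,H\rangle$ (portmanteau).

**Compactness.** By (3), (6), Arzelà–Ascoli and a diagonal extraction, $\rho_\varepsilon\to\rho$ in $\|\cdot\|_{BL}$ and $\xi_{\alpha,\varepsilon}\to\xi_\alpha$, locally uniformly on $[0,\infty)$. Dominated convergence gives the weak-$*$ convergence, that is, convergence against $L^1(\mathbb R_+;C_0)$. The inequality

$$[u]_{C^r}\le(2\|u\|_\infty)^{1-2r}[u]_{C^{1/2}}^{2r}$$

gives convergence of the trajectories in $C^r$ for $r<1/2$. The bounds (3) pass to the limit, the $H^{-1}$ bound by weak lower semicontinuity. This proves (a) and (b).

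**The nonlinear term.** Fix a time. For every $R>0$, the bound

$$\iint\min(R,\ln_-|x-y|)\,\rho_\varepsilon(dx)\,\rho_\varepsilon(dy)\le C$$

passes to the limit, since the integrand is bounded and continuous. It follows that $R\,\rho(\{x\})^2\le C$ for all $x$ and $R$. So $\rho$ has no atoms.

Write

$$
\mathcal H_\Phi[\omega_\varepsilon]=\frac12\Big\langle\rho_\varepsilon\otimes\Big(\rho_\varepsilon+2\sum_\alpha\delta_{\xi_{\alpha,\varepsilon}}\Big),H_\Phi\Big\rangle+\frac12\sum_{\alpha\ne\beta}H_\Phi(\xi_{\alpha,\varepsilon},\xi_{\beta,\varepsilon}).
$$

The product measure converges narrowly to $\rho\otimes(\rho+2\sum_\alpha\delta_{\xi_\alpha})$. This limit gives no mass to the diagonal, because $\rho$ has no atoms. So the first term converges by the portmanteau theorem. The second converges because the charges stay $M$ apart. By dominated convergence in time,

$$
\int_0^t\mathcal H_\Phi[\omega_\varepsilon]\,ds\longrightarrow\int_0^t\mathcal H_\Phi[\omega]\,ds . \tag{8}
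$$

**The defect.** Let $\mu_\varepsilon(t)$ be the image of $|v|^2f_\varepsilon(t)\,dx\,dv$ under $(x,v)\mapsto(x,v/|v|)$. Put $\mathbf M^\alpha_\varepsilon=\eta_{\alpha,\varepsilon}^\perp\otimes\eta_{\alpha,\varepsilon}$. The last term of (5) equals

$$
\langle\mu_\varepsilon,\nabla^2\Phi:\theta^\perp\otimes\theta\rangle+\sum_\alpha\nabla^2\Phi(t,\xi_{\alpha,\varepsilon}):\mathbf M_\varepsilon^\alpha. \tag{9}
$$

By (6) and Banach–Alaoglu, along a further subsequence, $\mu_\varepsilon\to\mu_0\ge0$ weak-$*$ in $L^\infty(\mathbb R_+;\mathcal M(\mathbb R^2\times\mathbb S^1))$ and $\mathbf M^\alpha_\varepsilon\to\mathbf M^\alpha$ weak-$*$ in $L^\infty(\mathbb R_+)$. The factors $\nabla^2\Phi(\cdot,\xi_{\alpha,\varepsilon})$ converge uniformly. So the integral of (9) over $[0,t]$ converges to $\int_0^t\int\nabla^2\Phi:d\nu\,ds$, with $\nu$ as in (c).

Now integrate (5) over $[0,t]$. The terms carrying a factor $\varepsilon$ tend to zero by (6). The terms linear in $\omega_\varepsilon$, including those at the endpoints, converge by (a). Together with (8) and the limit of (9), this gives (2). **Theorem 1 is proved.** ∎

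## 5. Complements

### 5.1. The range $r<1/2$ is sharp

Take $f_\varepsilon=0$ and initial data independent of $\varepsilon$, with $|\eta_1^0|=1$. By (3), $U_\varepsilon$ is uniformly bounded at the charges. The point $\xi_{1,\varepsilon}+\varepsilon\eta_{1,\varepsilon}^\perp$ has velocity $U_\varepsilon^\perp(t,\xi_{1,\varepsilon})$, so every limit $\xi_1$ is Lipschitz.

By Duhamel's formula, $\eta_{1,\varepsilon}(\pi\varepsilon^2)=-\eta_1^0+O(\varepsilon)$. Therefore

$$|\xi_{1,\varepsilon}(\pi\varepsilon^2)-\xi_{1,\varepsilon}(0)|=2\varepsilon+O(\varepsilon^2).$$

So the exponent in (3) cannot be raised, and $\liminf\,[\xi_{1,\varepsilon}-\xi_1]_{C^{1/2}}\ge2/\sqrt\pi$.

### 5.2. The measure $\mu_0$ as lost energy

From now on assume (H2) as well. Put $A=\|f_\varepsilon^0\|_\infty$ and $a=\varepsilon^2A$, so that $a\to0$. The density $f_\varepsilon$ is transported by a divergence-free field that has Sobolev regularity near its support. Hence $\|f_\varepsilon(t)\|_\infty=A$ for all $t$ [DL].

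Wu's statement asks only for the existence of $\mu_0$. His proof, following [GS], takes for it the kinetic energy lost at $|v|=\infty$. That choice is recovered as follows.

Extract so that $f_\varepsilon\to f$ weak-$*$ in $L^\infty(\mathbb R_+;\mathcal M(\mathbb R^4))$. Let $m$ be the image of $|v|^2f$ under $(x,v)\mapsto(x,v/|v|)$. Truncation in $v$ shows that $m\le\mu_0$, and the lost energy is $\mu_0-m$.

For $\psi\in C_c^\infty((0,\infty)\times\mathbb R^4)$, the function $q=\int f_\varepsilon|\nabla_v\psi|\,dv$ satisfies $\|q\|_1\le C_\psi$ and $\|q\|_\infty\le C_\psi A$ at each time. Splitting the convolution at distance $A^{-1/2}$ gives $|k|*q\le C_\psi\sqrt A$ everywhere. Hence

$$\varepsilon|\langle f_\varepsilon,U_\varepsilon\cdot\nabla_v\psi\rangle|\le\varepsilon\langle\omega_\varepsilon,|k|*q\rangle\le C_\psi\sqrt a\to0.$$

Passing to the limit in $\int\langle f_\varepsilon,\varepsilon^2D\psi\rangle\,dt=0$ gives $v^\perp\cdot\nabla_vf=0$. So $f$ is invariant under rotations of $v$. The rotation $v\mapsto v^\perp$ changes the sign of $\nabla^2\Phi:v^\perp\otimes v$, so $m$ contributes nothing to (2). Thus $\mu_0$ may be replaced by $\mu_0-m$.

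### 5.3. Proof of Theorem 2

Fix $T>0$, allow constants to depend on $T$, and drop the index $\varepsilon$ again.

**Lemma 6.** *The quantity $Q=\varepsilon\int_0^T\langle g,(1+|v|)|U|\rangle\,dt$ tends to $0$ as $\varepsilon\to0$.*

The proof modifies the virial argument of [Mi2]. We replace the distance to a charge by a strictly convex weight, as in the moment lemmas of Lions and Perthame [LP], and we work at scale $\varepsilon$.

*Proof.* **Step 1: reduction to the plasma–charge interaction.** Put $J=\int(1+|v|)f\,dv\ge\rho$ and $e=\int(1+|v|)^2f\,dv$. Splitting at $1+|v|=R$ gives $J\le\pi AR^3+e/R$ for every $R>0$. Hence $J\le CA^{1/4}e^{3/4}$, and $\|J\|_{4/3}\le CA^{1/4}$ by (6). The Hardy–Littlewood–Sobolev inequality gives

$$\iint\frac{J(x)J(y)}{|x-y|}\,dx\,dy\le C\|J\|_{4/3}^2\le C\sqrt A .$$

So the plasma–plasma interaction contributes at most $C\sqrt a$ to $Q$. By Lemma 3, the charge–charge interaction contributes at most $C\varepsilon$.

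For each $\alpha$ put

$$Y=\frac{x-\xi_\alpha}{\varepsilon},\qquad u=v-\eta_\alpha,\qquad w=1+|u|.$$

Since $|\eta_\alpha|\le C$, both $1+|v|$ and $1+|\eta_\alpha|$ are at most $Cw$. Therefore

$$
Q\le C(\sqrt a+\varepsilon)+C\sum_\alpha\int_0^T\Big\langle f,\frac w{|Y|}\Big\rangle dt. \tag{10}
$$

**Step 2: a virial identity.** Let $p(r)=(r/(1+r))^{1/4}$ and $b(Y)=p(|Y|)\,Y/|Y|$, so that $|b|\le1$. At $|Y|=r$, the symmetric matrix $\nabla b$ has eigenvalues

$$p'(r)=\tfrac14r^{-3/4}(1+r)^{-5/4}\qquad\text{and}\qquad p(r)/r\ge p'(r).$$

Hence

$$P:=u\cdot\nabla b(Y)\,u\ \ge\ \tfrac1{10}\,|u|^2|Y|^{-3/4}\,\mathbf 1_{\{|Y|\le1\}} .$$

We have $\varepsilon^2DY=u$ and $\varepsilon^2Du=u^\perp+\varepsilon(U(x)-U(\xi_\alpha))$. Thus

$$\varepsilon^2D\big(b(Y)\cdot u\big)=P+b\cdot u^\perp+\varepsilon\,b\cdot\big(U(x)-U(\xi_\alpha)\big).$$

The function $b(Y)\cdot u$ is $C^1$ near the support of $f$, so it is an admissible test function in the Vlasov equation. Integrating against $f$ over $[0,T]$ and using (6), we get

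$$\int_0^T\langle f,P\rangle\,dt\le C(1+Q). \tag{11}$$

**Step 3: absorption.** For $\Lambda\ge16$ we claim that

$$
\frac w{|Y|}\le\frac w{|Y|}\,\mathbf 1_{\{|Y|\le\Lambda w^{-4}\}}+\Lambda^{-1/4}\,(w^2+40P). \tag{12}
$$

Indeed, suppose $|Y|>\Lambda w^{-4}$. Then $w/|Y|\le\Lambda^{-1/4}w^2|Y|^{-3/4}$. If $|Y|>1$, this proves (12). If $|Y|\le1$, then $w^4>16$, so $w\le2|u|$ and $w^2|Y|^{-3/4}\le40P$. This proves the claim.

Since $f\le A$ and $dx\,dv=\varepsilon^2dY\,du$, the first term on the right of (12) has integral against $f$ at most

$$2\pi\Lambda a\int_{\mathbb R^2}(1+|u|)^{-3}\,du\le C\Lambda a.$$

Also $\langle f,w^2\rangle\le C$ by (6). Combining (10), (11) and (12),

$$Q\le C(\sqrt a+\varepsilon+\Lambda a)+C\Lambda^{-1/4}(1+Q),$$

with $C$ independent of $\Lambda$ and $\varepsilon$. For each $\varepsilon$ the quantity $Q$ is finite, because $U$ and $v$ are bounded on the support of $g$. For large $\Lambda$ we may therefore absorb $Q$ into the left side, and obtain $\limsup_{\varepsilon\to0}Q\le2C\Lambda^{-1/4}$. Let $\Lambda\to\infty$. ∎

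*Proof of Theorem 2.* As in [Mi1], use the guiding centre $z=x+\varepsilon v^\perp$, which satisfies $Dz=U^\perp$. By (4),

$$\frac d{dt}\langle g,\Phi(t,z)\rangle=\big\langle g,\ \partial_t\Phi(t,z)+U^\perp(t,x)\cdot\nabla\Phi(t,z)\big\rangle .$$

Integrate over $[0,t]\subset[0,T]$ and replace $z$ by $x$ in every term. Since $|z-x|=\varepsilon|v|$, the total error is at most $C_\Phi(\varepsilon+Q)$. So $\omega_\varepsilon$ satisfies (2) with $\nu=0$, up to an error that tends to zero by Lemma 6. Pass to the limit using Theorem 1(a) and (8). ∎
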